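\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fidi}{\:\stackrel{\mathrm{fidi}}{\longrightarrow}\:}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\inter}[1]{\mathring{#1}}
\newcommand{\uK}{\underline{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The dead leaves model:\\ a direct construction of the limit at small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip
\noindent{\bf Abstract} Gousseau and Roueff proved that a colored dead leaves model with size density proportional to $r^{-\alpha}$ has a limit when the smallest allowed size tends to zero. We give a short proof by building all the models from one Poisson process. For $\alpha<3$, each fixed point has a top leaf even when there is no cutoff. The color of this leaf is the limit, and it is reached as soon as the cutoff is below the size of the leaf. For $\alpha\geq3$, distinct points end up on distinct leaves. Measurability and Besov regularity follow easily. We also give short proofs of the two general results on which the original argument rests, although ours needs neither of them.

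\section{Introduction and motivation}

In Matheron's dead leaves model \cite{Mat68}, opaque random sets are piled up on the plane and only the top of the pile is seen. With a size density proportional to $r^{-\alpha}$ on an interval $[r_0,r_1]$, the model reproduces many statistics of natural images (\cite{Rud97}, \cite{LMH01}). The cutoff $r_0$ is an artifact, needed to make the density integrable. The central result of Gousseau and Roueff \cite[Proposition 11]{GR03} is that it can be removed: the colored model converges in finite-dimensional distributions as $r_0\to0$. They also show that the limit is a white noise for $\alpha\geq3$, and they find its Besov regularity for $2<\alpha<3$. This work was later published in \cite{BGR06} and \cite{GR07}. We could not consult the full text of these two articles, so comparisons and statement numbers refer to \cite{GR03}.

The existence proof in \cite{GR03} has three steps. A general theorem reduces the convergence of colored tessellations to that of their partition processes. Palm calculus gives the probability that $n$ compact sets lie in $n$ ordered visible parts. Inductions then reduce the law of the partition process to these probabilities, and one passes to the limit in the formula. The limit field is known only through its distributions.

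All three steps can be avoided. Do not normalize the measure $r^{-\alpha}dr$, and use it down to $r=0$. The leaves that hit a given disk then arrive at an infinite rate, so there is no tessellation. But the leaves that contain a given \emph{point} arrive at a rate proportional to $\int_0^{r_1}r^{2-\alpha}dr$, which is finite when $\alpha<3$. The point therefore has a top leaf, and deleting smaller leaves does not change its color. This gives the limit field explicitly, with almost sure convergence and a rate.

The ingredients are classical. Reading the pile from the top underlies the simulation method of Kendall and Th\"onnes \cite{KT99}; see \cite{Pen18} for its history. Conditioning on the top leaf gives the two-point laws in \cite{Rud97} and \cite{LMH01}. It also gives Pitkow's recursion for finitely many points (\cite{Pit10}, see also \cite{MORW25}), which is the closest earlier argument to ours and is carried out with a size cutoff. Poisson processes with infinitely many small grains are standard in random covering (\cite{Man72}, \cite{BE12}). Our contribution is to use such a process to couple the cutoffs and to define the limit.

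Section~\ref{sec:tess} proves the general convergence theorem \cite[Theorem 1]{GR03}. Section~\ref{sec:dl} sets up the model and proves the formula for $n$ compact sets \cite[Proposition 5]{GR03} without Palm calculus. Section~\ref{sec:scaling} contains the main result, Theorem~\ref{thm:main}, followed by the measurability and regularity of the limit. That section uses only the definitions and Lemmas~\ref{lem:top} and~\ref{lem:cells}. No result of \cite{GR03} is assumed.

\section{Colored random tessellations}\label{sec:tess}

We write $\nu$ for Lebesgue measure on $\R^2$, $\inter{A}$ for the interior of a set $A$, and $D(a)$ for the closed disk of radius $a$ centered at $0$. Random closed sets are understood as in \cite{Mat75}, and $\fidi$ denotes convergence of finite-dimensional distributions.

A \emph{tessellation} $T=\{F_i\}$ is a locally finite family of closed sets which cover $\R^2$ and have disjoint interiors. Put $\partial T=\bigcup_i\partial F_i$ and $W_i=\inter{F}_i\setminus\partial T$. The sets $W_i$ and $\partial T$ partition the plane.

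Let $T$ be a random tessellation and $C$ a real random field. Take independent copies $C_i$ of $C$, independent of $T$. The \emph{colored tessellation} $I$ equals $C_i$ on $W_i$ and $0$ on $\partial T$. The \emph{partition process} $R(x,y)$ equals $1$ if $x$ and $y$ lie in the same $W_i$, and $0$ otherwise.

\begin{theorem}\label{thm:general}
Let $T_j$ be random tessellations with partition processes $R_j$, and let $I_j$ be $T_j$ colored by a field $C^{(j)}$. If $R_j\fidi R_\infty$ and $C^{(j)}\fidi C^{(\infty)}$, then $I_j\fidi I_\infty$ for some random field $I_\infty$. Its finite-dimensional distributions depend only on those of $R_\infty$ and $C^{(\infty)}$.
\end{theorem}

\begin{proof}
Fix $x_1,\dots,x_n$. The matrix $\rho_j=(R_j(x_k,x_l))_{k,l}$ takes finitely many values. Each value encodes a family of disjoint blocks $B\subset\{1,\dots,n\}$, namely the non-empty sets $\{k:x_k\in W_i\}$. Conditioning on $T_j$ gives, for $u\in\R^n$,
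\[
E\,e^{\mathrm{i}\sum_k u_kI_j(x_k)}
=\sum_{\rho}\Pr(\rho_j=\rho)\prod_{B\text{ block of }\rho}E\,e^{\mathrm{i}\sum_{k\in B}u_kC^{(j)}(x_k)} .
\]
Every factor converges. The limit is continuous in $u$ and is determined by the laws of $R_\infty$ and $C^{(\infty)}$. By L\'evy's theorem, $(I_j(x_k))_k$ converges in law. The limit laws are consistent, so Kolmogorov's theorem provides $I_\infty$.
\end{proof}

This is the conditioning used in \cite{GR03}, written as a single identity.

\section{The dead leaves model}\label{sec:dl}

\subsection{Definition}

Let $\mu$ be a $\sigma$-finite measure on a space of \emph{leaves}, each of which is identified with a closed subset of $\R^2$. Let $\Phi=\{(t_i,L_i)\}$ be a Poisson process with intensity $dt\otimes\mu$, where $t\in(0,\infty)$. We call $t_i$ the \emph{depth} of $L_i$; it is the opposite of the falling time in \cite{GR03}. Depths are almost surely distinct, and a leaf lies \emph{above} those of greater depth. Multiplying $\mu$ by a constant amounts to rescaling the depths, which preserves their order.

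\begin{lemma}\label{lem:top}
Let $H$ be a set of leaves with $0<\mu(H)<\infty$. The leaves of $\Phi$ in $H$, listed by increasing depth, form an infinite i.i.d.\ sequence with law $\mu(\cdot\cap H)/\mu(H)$.
\end{lemma}

\begin{proof}
On $(0,\infty)\times H$ the intensity is $\mu(H)\,dt\otimes\mu(\cdot\cap H)/\mu(H)$. By the marking theorem \cite[Theorem 5.6]{LP17}, this is the intensity of a Poisson process of rate $\mu(H)$ on the half-line with i.i.d.\ marks of the stated law.
\end{proof}

We call the first term of this sequence the \emph{top leaf} of $H$.

Write $\check K=-K$, $A\oplus\check K=\{x:(x+K)\cap A\neq\emptyset\}$ and $A\ominus\check K=\{x:x+K\subset A\}$. Let $X$ be a random closed set such that
\begin{enumerate}[(C-1)]
\item $E\nu(X\oplus\check K)<\infty$ for every compact set $K$,
\item $E\nu(X\ominus\check D)>0$ for some disk $D$ of positive radius.
\end{enumerate}
Take as leaves the pairs $(z,X)$, identified with $z+X$, and let $\mu=dz\otimes P_X$. The \emph{dead leaves model} with grain $X$ is the family $M=\{V_i\}$ of \emph{visible parts}
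\[
V_i=L_i\setminus\bigcup_{t_k<t_i}\inter{L}_k .
\]

\begin{lemma}\label{lem:cells}
Almost surely, $M$ is a tessellation, and the sets $W_i=\inter{V}_i\setminus\partial M$ are given by
\[
W_i=\inter{L}_i\setminus\bigcup_{t_k<t_i}L_k .
\]
\end{lemma}

\begin{proof}
By (C-1), finitely many leaves of bounded depth hit any compact set. By (C-2) and Lemma~\ref{lem:top}, each rational translate of $D$ lies in a leaf. So any compact set is covered by the interiors of finitely many leaves, which hide all deeper ones, and $M$ is locally finite. The $V_i$ are closed, and their interiors are disjoint by definition.

Let $x\in\R^2$ and let $L_i$ be the highest leaf containing $x$. The leaves above $L_i$ miss an open neighborhood $U$ of $x$, so $V_i\cap U=L_i\cap U$. In particular $M$ covers the plane. If $x\in\partial L_i$, then $x\in\partial V_i\subset\partial M$. Otherwise $U\cap\inter{L}_i$ lies in $V_i$ and misses every other $V_k$, so $x\in W_i$.
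\end{proof}

\subsection{The functionals $Q^{(n)}$}

For non-empty compact sets $K_1,\dots,K_n$, let $Q^{(n)}(K_1,\dots,K_n)$ be the probability that $K_1\subset W_{i_1},\dots,K_n\subset W_{i_n}$ for some leaves with $t_{i_1}>\dots>t_{i_n}$. Put $\uK_j=K_1\cup\dots\cup K_j$ and $\uK_0=\emptyset$.

\begin{proposition}\label{prop:Q}
We have
\[
Q^{(n)}(K_1,\dots,K_n)=\prod_{j=1}^n
\frac{E\nu\big((\inter{X}\ominus\check K_j)\setminus(X\oplus\check{\uK}_{j-1})\big)}{E\nu(X\oplus\check{\uK}_j)} .
\]
\end{proposition}

\begin{proof}
Let $H_j$ be the set of leaves that hit $\uK_j$. Let $A_j\subset H_j$ be the set of leaves that contain $K_j$ in their interior and miss $\uK_{j-1}$. The $j$th factor above is $\mu(A_j)/\mu(H_j)$, and $0<\mu(H_j)<\infty$.

List the leaves of $H_n$ by depth. By Lemma~\ref{lem:cells}, the event occurs exactly when the list begins as follows: a leaf of $A_n$, then any number of leaves outside $H_{n-1}$, then a leaf of $A_{n-1}$, and so on, down to any number of leaves outside $H_1$ and a leaf of $A_1$. Different choices of these numbers give disjoint events, since $A_j\subset H_j$. By Lemma~\ref{lem:top}, the probability is
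\[
\frac{\mu(A_n)}{\mu(H_n)}\prod_{j<n}\;\sum_{k\geq0}\Big(1-\frac{\mu(H_j)}{\mu(H_n)}\Big)^k\frac{\mu(A_j)}{\mu(H_n)}
=\prod_{j=1}^n\frac{\mu(A_j)}{\mu(H_j)} .\qedhere
\]
\end{proof}

This extends Pitkow's argument \cite{Pit10} from finite sets to compact sets.

\begin{remark}
In \cite{GR03} the formula is stated with $\inter{V}_i$ in place of $W_i$. Now $\inter{V}_i$ is obtained from $\inter{L}_i$ by removing the closures of the $\inter{L}_k$, $t_k<t_i$. So the two statements agree when $X$ is the closure of its interior. In general, the formula for $\inter{V}_i$ is Proposition~\ref{prop:Q} applied to the closure of $\inter{X}$. This correction is needed: attaching a segment to a disk can change the denominators, but does not change the sets $\inter{V}_i$.
\end{remark}

\section{A dead leaves model with power law sizes}\label{sec:scaling}

\subsection{Definitions}

Fix $\alpha>1$ and $r_1\in(0,\infty]$, with $r_1<\infty$ if $\alpha\leq3$. Let $Y$ be a random compact set. We keep the standing assumptions of \cite{GR03}, with their labels:
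\begin{itemize}
\item[\bf(A-1)] $D(a_1)\subset Y\subset D(a_2)$ almost surely, for some constants $0<a_1<a_2$;
\item[\bf(A-4)] $\nu(\partial Y)=0$ almost surely.
\end{itemize}
For $0<r_0<r_1$, let $M(r_0,r_1)$ be the dead leaves model whose grain is $Y$ scaled by an independent factor with density proportional to $r^{-\alpha}$ on $(r_0,r_1)$. Conditions (C-1) and (C-2) follow from (A-1). Let $I(C,r_0,r_1)$ be this tessellation colored by an arbitrary real random field $C$.

We build all these models together. Take as leaves the triples $(z,r,Y)$, identified with $z+rY$, and call $r$ the \emph{size}. Let $\Phi$ be the Poisson process associated with
\[
\mu_0=dz\otimes \indi(0<r<r_1)\,r^{-\alpha}dr\otimes P_Y .
\]
Give its leaves independent copies $C_i$ of $C$, independent of $\Phi$. For $r_0>0$, the restriction $\mu_{r_0}$ of $\mu_0$ to $\{r\geq r_0\}$ is a constant multiple of the leaf measure of $M(r_0,r_1)$. Hence the leaves of size at least $r_0$ form a copy of that model.

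Let $H_x$ be the set of leaves containing $x$, and let $v=E\nu(Y)\in(0,\infty)$. Integrating over $z$ gives
\begin{equation}\label{eq:m}
m(r_0):=\mu_{r_0}(H_x)=v\int_{r_0}^{r_1}r^{2-\alpha}\,dr ,
\end{equation}
with $m(r_0)=0$ for $r_0\geq r_1$. This is finite for $r_0>0$, and $m(0)$ is finite exactly when $\alpha<3$.

Let $r_0\in[0,r_1)$ be such that $m(r_0)<\infty$. By Lemma~\ref{lem:top}, each $x$ almost surely has a top leaf among the leaves of $H_x$ of size at least $r_0$. Call its index $i_{r_0}(x)$, and set
\begin{equation}\label{eq:I}
I_{r_0}(x)=C_{i_{r_0}(x)}(x),
\end{equation}
with $I_{r_0}(x)=0$ if there is no such leaf. By (A-4), a fixed point almost surely lies on the boundary of no leaf. So Lemma~\ref{lem:cells} shows that, for $r_0>0$, the field $I_{r_0}$ is a modification of $I(C,r_0,r_1)$.

\subsection{The colored process and its limit}

\begin{theorem}\label{thm:main}
There is a random field $I(C,0,r_1)$ such that $I(C,r_0,r_1)\fidi I(C,0,r_1)$ as $r_0\to0$. More precisely:
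\begin{enumerate}[{\rm(i)}]
\item If $\alpha<3$, the limit is the field $I_0$ of \eqref{eq:I}. For each $x$, almost surely $I_{r_0}(x)=I_0(x)$ for all small enough $r_0$, and
\[
\Pr\big(I_{r_0}(x)\neq I_0(x)\big)\leq(r_0/r_1)^{3-\alpha}.
\]
\item If $\alpha\geq3$, the limit has independent values, and its value at $x$ has the law of $C(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $m(0)<\infty$, the point $x$ has a top leaf among all leaves. As soon as $r_0$ is below its size, this leaf is also the top one among those of size at least $r_0$, and $I_{r_0}(x)=I_0(x)$. By Lemma~\ref{lem:top}, its size is less than $r_0$ with probability $1-m(r_0)/m(0)=(r_0/r_1)^{3-\alpha}$. Almost sure convergence at each point implies convergence of the finite-dimensional distributions.

(ii) Let $x\neq y$. If $i_{r_0}(x)=i_{r_0}(y)$, this leaf contains both points, so its size is at least $\delta=|x-y|/(2a_2)$. By Lemma~\ref{lem:top}, this has probability at most $m(\delta)/m(r_0)$, which tends to $0$ because $m(0)=\infty$. Hence distinct points $x_1,\dots,x_n$ have distinct top leaves with probability tending to $1$. Conditionally on $\Phi$, on this event, their colors are independent with the laws of $C(x_1),\dots,C(x_n)$.
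\end{proof}

\subsection{First properties of the limit}

Let $g(h)=E\nu(Y\setminus(h+Y))$. By (A-4), $v-g$ is the covariogram $\tilde\gamma$ of \cite{GR03}. We have $0\leq g\leq v$, and $g(h)=v$ for $|h|>2a_2$. Assume $m(r_0)<\infty$ and put $h=x-y$. As in \eqref{eq:m},
\[
d_{r_0}(h):=\mu_{r_0}(H_x\setminus H_y)=\int_{r_0}^{r_1}g(h/r)\,r^{2-\alpha}\,dr\;\leq\; m(r_0).
\]
The points $x$ and $y$ have the same top leaf exactly when the top leaf of $H_x\cup H_y$ lies in $H_x\cap H_y$. So Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:sep}
\sigma_{r_0}(h):=\Pr\big(i_{r_0}(x)\neq i_{r_0}(y)\big)=\frac{2d_{r_0}(h)}{m(r_0)+d_{r_0}(h)} .
\end{equation}
With $C'$ an independent copy of $C$, the pair $(I_{r_0}(x),I_{r_0}(y))$ is therefore a mixture of $(C(x),C'(y))$, with weight $\sigma_{r_0}(h)$, and of $(C(x),C(y))$. This is \cite[Corollary 2]{GR03}.

We speak of \emph{uniform colors} when $C$ is constant in space and uniformly distributed on $[0,1]$.

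\begin{proposition}\label{prop:meas}
Let $\alpha<3$. If $C$ is stochastically continuous, so is $I_0$. If $C$ is jointly measurable, so is $I_0$. For $\alpha\geq3$ and uniform colors, the limit is not stochastically continuous and has no measurable modification.
\end{proposition}

\begin{proof}
Translations are continuous in $L^1$, so dominated convergence gives $g(h)\to0$, and then $\sigma_0(h)\to0$, as $h\to0$. The first claim follows from
\[
\Pr(|I_0(x)-I_0(y)|>\epsilon)\leq\sigma_0(x-y)+\Pr(|C(x)-C(y)|>\epsilon).
\]
The second is read from the formula
\[
I_0(x)=\sum_iC_i(x)\,\indi(x\in L_i)\prod_{t_k<t_i}\indi(x\notin L_k).
\]
For $\alpha\geq3$ the values are independent and uniform, which rules out stochastic continuity. If $Z$ were a measurable modification, Fubini's theorem would give $E\big(\int_B(Z-\frac12)\big)^2=0$ for every rational rectangle $B$. Then almost surely $Z=\frac12$ almost everywhere, contradicting $\Pr(Z(x)=\frac12)=0$ for all $x$.
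\end{proof}

Whether a field has a measurable modification depends only on its two-dimensional distributions \cite[Theorem 9.4.2]{ST94}. So Proposition~\ref{prop:meas} contains \cite[Proposition 12 and Corollary 3]{GR03}, for any realization of the limit law.

\subsection{Sample path regularity}

From now on the colors are uniform, so that $I_{r_0}$ is jointly measurable, by the same formula as $I_0$. Consider the following conditions on the shape:
\begin{itemize}
\item[\bf(A-2)] for each unit vector $u$, the map $t\mapsto g(tu)$ has a right derivative at $0$, bounded uniformly in $u$;
\item[\bf(A-3)] for each $\delta>0$, $g(h)=o(|h|^{1-\delta})$ as $h\to0$.
\end{itemize}
In \cite{GR03}, (A-2) also asks that the derivative stay away from $0$, which we do not need. We treat the same two cases as that paper, and attach an exponent $\beta$ to each:
\begin{enumerate}[(a)]
\item $r_0>0$ and (A-2) holds, with $\beta=1$;
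\item $r_0=0$, $2<\alpha<3$ and (A-3) holds, with $\beta=3-\alpha$.
\end{enumerate}
We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{lemma}\label{lem:beta}
In both cases, $\sigma_{r_0}(h)\asymp|h|^\beta$ for $0<|h|\leq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:sep}, $\sigma_{r_0}\asymp d_{r_0}$.

(a) We use the subadditivity of $g$, as in \cite{Gal11}. It follows from
\[
Y\setminus(h+h'+Y)\subset\big(Y\setminus(h+Y)\big)\cup\big((h+Y)\setminus(h+h'+Y)\big).
\]
Letting $n\to\infty$ in $g(h)\leq ng(h/n)$ gives $g(h)\leq c|h|$. Taking $n=\lfloor2a_2/|h|\rfloor+1$ in $v=g(nh)\leq ng(h)$ gives $g(h)\geq v|h|/(|h|+2a_2)$. Thus $g(h/r)\asymp|h|/r$ for $|h|\leq2$ and $r\geq r_0$. It remains to note that $\int_{r_0}^{r_1}r^{1-\alpha}dr<\infty$.

(b) With $u=h/|h|$, a change of variable gives
\[
d_0(h)=|h|^{3-\alpha}\int_0^{r_1/|h|}g(u/r)\,r^{2-\alpha}\,dr .
\]
The integral is bounded below, since $r_1/|h|\geq r_1/2$ and $g(u/r)=v$ for $r<1/(2a_2)$. It is bounded above, since (A-3) gives $g(u/r)\leq c\min(1,r^{-\theta})$ for a fixed $\theta\in(3-\alpha,1)$.
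\end{proof}

Let $B_p^{s,q}$ be the Besov space on $S=[0,1]^2$, normed as in \cite{GR03} by means of the $L^p$ modulus of smoothness. We use two standard facts, valid for $0<s<1$ and $1\leq p<\infty$ (see e.g.\ \cite{DS93}). First,
\begin{equation}\label{eq:norm}
|f|_{B_p^{s,p}}^p\asymp\int_S|f|^p+\int_S\int_S\frac{|f(x)-f(y)|^p}{|x-y|^{2+sp}}\,dx\,dy .
\end{equation}
Second, $B_p^{s',p}\subset B_p^{s,q}$ for $s<s'<1$ and all $q\in[1,\infty]$.

\begin{proposition}\label{prop:besov}
In both cases, for $0<s<1$ and $1\leq p<\infty$,
\[
E\,|I_{r_0}|_{B_p^{s,p}}^p<\infty\iff s<\beta/p .
\]
If $s<\beta/p$, then almost surely $I_{r_0}\in B_p^{s,q}$ for all $q\in[1,\infty]$.
\end{proposition}

\begin{proof}
With $U,U'$ independent and uniform on $[0,1]$, we have
\[
E|I_{r_0}(x)-I_{r_0}(y)|^p=\sigma_{r_0}(x-y)\,E|U-U'|^p .
\]
By \eqref{eq:norm}, Fubini's theorem and Lemma~\ref{lem:beta}, the expected norm to the power $p$ is finite exactly when $\int_S\int_S|x-y|^{\beta-2-sp}\,dx\,dy$ is, that is, when $sp<\beta$. For the last claim, apply this with some $s'\in(s,\beta/p)$.
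\end{proof}

\begin{remark}
This is \cite[Proposition 13 and Corollary 4]{GR03}. Those statements formally allow $p=\infty$, where the condition $s<\beta/p$ never holds. If the moment is then read as an essential supremum, it is indeed infinite, because $B_\infty^{s,\infty}$ embeds in $B_p^{s/2,p}$ for every finite $p$. Similarly, $BV$ embeds in $B_1^{s,1}$ for all $s<1$, so $E|I_0|_{BV}=\infty$ in case (b).
\end{remark}

\paragraph{Concluding remarks}
The exponent $\alpha=3$ is critical for a simple reason: it is where the rate $m(0)$ of leaves covering a point becomes infinite. Below it, the coupling says more than finite-dimensional convergence. For uniform colors and $1\leq p<\infty$, Theorem~\ref{thm:main} and Fubini's theorem give $E\int_S|I_{r_0}-I_0|^p\leq(r_0/r_1)^{3-\alpha}$, so the images themselves converge in $L^p$. We have not revisited the results of \cite{GR03} on the boundary set $\partial M$ or on the asymptotics of the two-point function, which the statements above do not require.

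\begin{thebibliography}{MORW25}

\bibitem[BE12]{BE12} H.~Bierm\'e and A.~Estrade. Covering the whole space with Poisson random balls. \emph{ALEA}, 9:213--229, 2012.

\bibitem[BGR06]{BGR06} C.~Bordenave, Y.~Gousseau and F.~Roueff. The dead leaves model: a general tessellation modeling occlusion. \emph{Adv. Appl. Probab.}, 38:31--46, 2006.

\bibitem[DS93]{DS93} R.~A. DeVore and R.~C. Sharpley. Besov spaces on domains in $\R^d$. \emph{Trans. Amer. Math. Soc.}, 335:843--864, 1993.

\bibitem[Gal11]{Gal11} B.~Galerne. Computation of the perimeter of measurable sets via their covariogram. Applications to random sets. \emph{Image Anal. Stereol.}, 30:39--51, 2011.

\bibitem[GR03]{GR03} Y.~Gousseau and F.~Roueff. The dead leaves model: general results and limits at small scales. arXiv:math/0312035, 2003.

\bibitem[GR07]{GR07} Y.~Gousseau and F.~Roueff. Modeling occlusion and scaling in natural images. \emph{Multiscale Model. Simul.}, 6:105--134, 2007.

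\bibitem[KT99]{KT99} W.~S. Kendall and E.~Th\"onnes. Perfect simulation in stochastic geometry. \emph{Pattern Recognition}, 32:1569--1586, 1999.

\bibitem[LMH01]{LMH01} A.~B. Lee, D.~Mumford and J.~Huang. Occlusion models for natural images: a statistical study of a scale-invariant dead leaves model. \emph{Int. J. Comput. Vision}, 41:35--59, 2001.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Man72]{Man72} B.~Mandelbrot. Renewal sets and random cutouts. \emph{Z. Wahrsch. verw. Gebiete}, 22:145--157, 1972.

\bibitem[Mat68]{Mat68} G.~Matheron. Mod\`ele s\'equentiel de partition al\'eatoire. Technical report, Centre de Morphologie Math\'ematique, 1968.

\bibitem[Mat75]{Mat75} G.~Matheron. \emph{Random Sets and Integral Geometry}. Wiley, 1975.

\bibitem[MORW25]{MORW25} S.~Mahncke, M.~Ott, L.~C. Reining and T.~S.~A. Wallis. Ideal observer for segmentation of dead leaves images. arXiv:2512.05539, 2025.

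\bibitem[Pen18]{Pen18} M.~D. Penrose. Leaves on the line and in the plane. arXiv:1806.03696, 2018.

\bibitem[Pit10]{Pit10} X.~Pitkow. Exact feature probabilities in images with occlusion. arXiv:1003.2950, 2010.

\bibitem[Rud97]{Rud97} D.~L. Ruderman. Origins of scaling in natural images. \emph{Vision Research}, 37:3385--3398, 1997.

\bibitem[ST94]{ST94} G.~Samorodnitsky and M.~S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

\end{thebibliography}

\end{document}
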